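\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[small]{titlesec}
\usepackage[margin=1.3in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{\bf\Large When Does Independent Noise Induce\\ Stochastic Dominance?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
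Pomatto, Strack and Tamuz showed that of two gambles with finite expectations, the one with the higher expectation can be made first-order dominant by adding the same independent noise to both. We drop the assumption on expectations and give necessary and sufficient conditions that apply to every pair of real random variables. The noise exists exactly when no expected utility maximizer with bounded stakes weakly prefers the other gamble at every wealth level. Equivalently, a mean condition must hold, and the negative part of the difference between the distribution functions must be covered by translates of its positive part. We also characterize when the noise can have given polynomial or exponential moments, and obtain an explicit integral test for gambles whose densities cross finitely many times.
\end{abstract}

\section{Introduction}

Two gambles that are not ranked by stochastic dominance can become ranked once the decision maker's other risks are taken into account. \citet*{PST} prove that if $X$ and $Y$ have finite expectations and $\EE[X]>\EE[Y]$, then for some independent $Z$ the sum $X+Z$ first-order dominates $Y+Z$. An agent who bears the risk $Z$ and prefers more money to less will then choose $X$, whatever her attitude toward risk.

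This theorem does not cover gambles whose expectations are infinite or undefined, such as the St.\ Petersburg lottery or Cauchy distributed returns. For such gambles a ranking by dominance is especially useful, since a ranking by expectation may be unavailable. The theorem also does not determine how thin the tails of $Z$ can be.

In this paper we characterize the pairs $X,Y$ for which the noise exists, with no assumption on either variable. Our main result gives two equivalent conditions. The first compares the gains and the losses from switching from $Y$ to $X$, as measured by the positive and negative parts of the difference between their distribution functions. Besides a comparison of means, it requires the losses to lie below a combination of translates of the gains with finite total weight. The second is behavioral: no agent whose stakes in the choice are bounded, in units of utility, weakly prefers $Y$ at all wealth levels. Thus, whenever background risk cannot make $X$ dominant, a single utility function certifies that it cannot.

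Our second result concerns the tails of the noise. For any submultiplicative function $\omega$, and any two gambles with $\EE[\omega(X)]$ and $\EE[\omega(Y)]$ finite, we determine when $Z$ can be chosen with $\EE[\omega(Z)]$ finite. This includes moments of every real order and exponential moments on any compact interval around zero. Our third result turns the conditions into an integral test when the tails are monotone. It shows, for instance, that no background risk ranks two Cauchy gambles of different scales, however far apart their medians are.

The effect of background risk on dominance was found independently by \citet{Tarsney}. For bounded gambles, \citet*{MPSTa} show that any noise with sufficiently heavy exponential tails will do, and give a sharp threshold for accepting a single gamble. \citet*{FMT} show that Laplace noise suffices when the moment generating functions are finite near zero, and note that integrable gambles may require noise that is not integrable. Bounded noise for bounded gambles is studied by \citet{AN}, \citet{Fritz} and \citet*{MPSTb}. \citet*{GZH} extend the theorem of \citet{PST} to dominance of higher order. The general existence theorems in these papers all assume at least a finite expectation. When $Y$ is constant the problem is closely tied to the minimum of a random walk, and our integral test takes the form of classical criteria of \citet{KW}, \citet{Erickson} and \citet{KM}.

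Section~\ref{sec:main} states the two characterizations. Section~\ref{sec:test} presents the integral test and some examples. Section~\ref{sec:discussion} discusses extensions and limits of the results. The proofs of the theorems are in the appendix.

\section{Definitions and Main Results}
\label{sec:main}

A gamble is a real random variable, and $F_X$ is the cumulative distribution function (cdf) of the gamble $X$. We write $X>_1Y$ if $F_X\le F_Y$ and $F_X\ne F_Y$. We say that $Z$ \emph{ranks $X$ above $Y$} if $Z$ is independent of $X$ and $Y$ and
\[
X+Z>_1Y+Z.
\]
Throughout the paper we let
\[
g=F_Y-F_X,\qquad g^+=\max\{g,0\},\qquad g^-=\max\{-g,0\},
\]
and call $g^+$ the \emph{gains} and $g^-$ the \emph{losses}. To explain these names, let $\bar X=F_X^{-1}(U)$ and $\bar Y=F_Y^{-1}(U)$ for a single uniform variable $U$ on $(0,1)$. Then $g^+(x)=\PP[\bar Y\le x<\bar X]$ and $g^-(x)=\PP[\bar X\le x<\bar Y]$.

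The \emph{mean condition} is the requirement that
\begin{equation}\label{eq:mean}
\int g^+=\infty\qquad\text{or}\qquad\int g^+>\int g^-.
\end{equation}
For gambles with finite expectations it says that $\EE[X]>\EE[Y]$. All measures in this paper are nonnegative unless stated otherwise. We say that \emph{the gains cover the losses} if there is a finite measure $\eta$ on $\RR$ such that
\begin{equation}\label{eq:cover}
g^-(x)\le\int g^+(x-z)\dd\eta(z)\qquad\text{for all }x\in\RR.
\end{equation}
The mass of $\eta$ may be arbitrarily large. In particular, this property is unaffected if the gains and the losses are multiplied by different positive constants.

A \emph{utility function} is a continuously differentiable $u\colon\RR\to\RR$ with $u'>0$. It has \emph{bounded stakes} if
\[
\sup_{w\in\RR}\EE\big[\,|u(\bar X+w)-u(\bar Y+w)|\,\big]=\sup_{w\in\RR}\int|g(x)|\,u'(x+w)\dd x<\infty.
\]
In that case the value of switching from $Y$ to $X$ at wealth $w$ is
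\[
\Delta_u(w)=\EE\big[u(\bar X+w)-u(\bar Y+w)\big]=\int g(x)\,u'(x+w)\dd x.
\]
This is the usual difference of expected utilities whenever both are finite. Our main result is the following.

\begin{theorem}\label{thm:main}
For any random variables $X$ and $Y$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Some $Z$ ranks $X$ above $Y$.
\item The mean condition holds and the gains cover the losses.
\item No utility function $u$ with bounded stakes satisfies $\Delta_u(w)\le0$ for all $w\in\RR$.
\end{enumerate}
If these conditions fail and $\int|g|=\infty$, then some smooth utility function with bounded stakes and bounded derivative satisfies $\Delta_u(w)<0$ for all $w\in\RR$.
\end{theorem}

A restriction on $u$ is needed in (iii). An agent with a high enough constant absolute risk aversion (CARA) rejects a favorable bounded gamble with a possible loss at all wealth levels, but her stakes are unbounded. When $\int|g|<\infty$, linear utility has bounded stakes and is the only utility function that needs to be checked. More generally:

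\begin{corollary}\label{cor:mean}
Suppose that at least one of $\int g^+$ and $\int g^-$ is finite. Then some $Z$ ranks $X$ above $Y$ if and only if $\int g>0$. In particular, such a $Z$ exists if $\EE[X-Y]$ is well defined and lies in $(0,\infty]$ under some joint distribution.
\end{corollary}

\begin{proof}
Under the assumption, the mean condition is equivalent to $\int g>0$, and it implies $\int g^-<\infty$. The first claim then follows from Theorem~\ref{thm:weights} below with $\omega\equiv1$. For the second, any joint distribution satisfies $g(x)=\PP[Y\le x<X]-\PP[X\le x<Y]$. Hence $\int g^-\le\EE[(X-Y)^-]<\infty$ and $\int g=\EE[X-Y]$.
\end{proof}

We turn to the tails of the noise. A \emph{weight} is a continuous function $\omega\colon\RR\to[1,\infty)$ with $\omega(x+y)\le\omega(x)\omega(y)$. We let $\cP_\omega$ be the class of gambles with $\EE[\omega(X)]<\infty$, and set
\[
I_\omega=\{t\in\RR\,:\,\ee^{tx}\le\omega(x)\text{ for all }x\in\RR\}.
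\]
This is a compact interval containing $0$. The weights $(1+|x|)^p$ for $p\ge0$, and $\exp(|x|^\gamma)$ for $0<\gamma<1$, have $I_\omega=\{0\}$. The weight $\max\{\ee^{ax},\ee^{bx}\}$, for $a\le0\le b$, has $I_\omega=[a,b]$. Denote the CARA certainty equivalents by $K_t(X)=\frac1t\log\EE[\ee^{tX}]$, with $K_0(X)=\EE[X]$.

\begin{theorem}\label{thm:weights}
Let $\omega$ be a weight and let $X,Y\in\cP_\omega$. Some $Z\in\cP_\omega$ ranks $X$ above $Y$ if and only if
\begin{enumerate}[label=(\alph*)]
\item the mean condition holds, and $K_t(X)>K_t(Y)$ for every nonzero $t\in I_\omega$; and
\item \eqref{eq:cover} holds for some measure $\eta$ with $\int\omega\dd\eta<\infty$.
\end{enumerate}
If $\int\omega g^-<\infty$, then (a) implies (b).
\end{theorem}

Theorem~1 of \citet{PST}, including its statement about gambles with all moments, is a special case.\footnote{If $X$ and $Y$ have all moments, take $\omega(x)=\prod_{n\ge1}(1+|x|/c_n)$, where $c_n\ge2^n$ grows fast enough that $\EE[(1+|X|)\omega(X)]$ and $\EE[(1+|Y|)\omega(Y)]$ are finite. Then $I_\omega=\{0\}$, $\int\omega|g|<\infty$, and every $Z\in\cP_\omega$ has all moments.} For exponential weights we obtain an exact form of their observation that the noise must in general have thick tails.

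\begin{corollary}\label{cor:exp}
Let $a<0<b$, and let $X$ and $Y$ have moment generating functions that are finite on $[a,b]$. Some $Z$ with the same property ranks $X$ above $Y$ if and only if $K_t(X)>K_t(Y)$ for all $t\in[a,b]$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:weights} to $\omega(x)=\max\{\ee^{ax},\ee^{bx}\}$. Since $|g(x)|$ is bounded both by $F_X(x)+F_Y(x)$ and by $\PP[X>x]+\PP[Y>x]$, the integral $\int\omega|g|$ is finite.
\end{proof}

\subsection{Proof Sketch and Discussion}

If $Z$ has distribution $\nu$, then $F_{Y+Z}-F_{X+Z}=g*\nu$. Suppose that \eqref{eq:cover} holds for a measure $\eta$ of mass less than one. Then the geometric series $\delta+\eta+\eta*\eta+\cdots$, where $\delta$ is the point mass at zero, is a finite measure whose convolution with $g$ is at least $g^+$. This use of a geometric series is due to \citet{RS}, and also underlies the proof of \citet{PST}.

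Theorem~\ref{thm:main} says that any finite mass is enough. The reason is that $g$ has bounded variation, so a bounded translation changes it by only an integrable function. As gains and losses never occur at the same point, the part of $\eta$ in a bounded interval can cover only an integrable portion of the losses. The rest of $\eta$ has small mass and is handled by the geometric series. The mean condition then allows us to absorb the integrable portion.

The link with (iii) is a duality between the distribution of the noise and marginal utility. A separation argument by itself yields only an agent who almost prefers $Y$ at all wealth levels, and such approximations need not have a useful limit. We instead build the utility function as a sum in which each term corrects the error left by the previous ones, while adding little to the stakes.

\section{An Integral Test}
\label{sec:test}

The covering condition can often be checked by computing one integral. Let $\sigma=|\mathrm{d}g^-|$ be the total variation measure of the function $g^-$. If the gambles have densities $f_X$ and $f_Y$, then $\sigma$ has density $|f_X-f_Y|$ on the set where $F_X>F_Y$, and vanishes elsewhere. For $p\ge0$ define
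\[
m(x)=1+\int_{-x}^xg^+,\qquad J_p=\int\frac{|x|^{p+1}}{m(|x|)}\dd\sigma(x).
\]
We say that the pair has \emph{monotone tails} if $g$ is monotone on $(-\infty,-T]$ and on $[T,\infty)$ for some $T>0$. This holds whenever the densities cross finitely many times. The next theorem makes no moment assumption on the gambles, and for $p=0$ it places no restriction on the noise.

\begin{theorem}\label{thm:test}
Let $X$ and $Y$ be any random variables, and let $p\ge0$. If the mean condition holds and $J_p<\infty$, then some $Z$ with $\EE[|Z|^p]<\infty$ ranks $X$ above $Y$. If the pair has monotone tails, the converse also holds.
\end{theorem}

For example, suppose that the tails are monotone, that $g(x)$ is of order $x^{-\alpha}$, and that $-g(-x)$ is of order $x^{-\beta}$ as $x\to\infty$, where $\alpha,\beta>0$. So $X$ has both the heavier right tail and the heavier left tail. Assume the mean condition, which is automatic if $\alpha\le1$. Then noise with a finite $p$th moment ranks $X$ above $Y$ if and only if
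\[
\beta>p+\min\{\alpha,1\}.
\]
The same holds with the two tails exchanged.

Now let $X$ and $Y$ be Cauchy with scales $s_X\ne s_Y$ and arbitrary medians. Their densities cross at most twice, and $g(x)\sim(s_X-s_Y)/(\pi x)$ as $|x|\to\infty$. This is the case $\alpha=\beta=1$, so no noise ranks the two gambles. By Theorem~\ref{thm:main}, even if the median of $X$ is far higher, some agent with bounded stakes strictly prefers $Y$ at every wealth level.

When $Y=0$ and the random walk with steps distributed as $X$ drifts to $+\infty$, one can take $Z$ to be its overall minimum, since this variable has the same distribution as $\min\{0,X+Z\}$. In this case $J_0$ is essentially the integral in the test of \citet{Erickson} for drift, and $J_p$ is the one in the criterion of \citet{KM} for moments of the minimum. Our proof does not rely on these results, but for $p=0$ it borrows Erickson's estimate of a renewal measure.

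\section{Discussion}
\label{sec:discussion}

\paragraph{Irregular Tails} One might hope to replace the covering condition in Theorem~\ref{thm:main} by an integral test valid for all gambles. The next result shows that no test based only on the size of the gains and losses at each scale can do this. It also shows that the converse in Theorem~\ref{thm:test} can fail without monotone tails.

\begin{proposition}\label{prop:example}
There are two pairs of gambles with the following properties. They have the same gains. Their losses vanish outside the intervals $[-2^{k+1},-2^k)$, $k\ge0$, and on each of these intervals are rearrangements of one another with the same total variation. Both pairs have $J_0=\infty$. In the first pair some noise ranks $X$ above $Y$, and in the second none does.
\end{proposition}

\paragraph{Noise Thinner Than the Gambles} Theorem~\ref{thm:weights} assumes that the gambles belong to the class in which the noise is sought. For ordinary moments this assumption can be removed, at the price of a less direct criterion. Fix a probability density $\phi$ in the Schwartz class whose Fourier transform has compact support. For $\ell>0$ let $\phi_\ell(x)=\phi(x/\ell)/\ell$ and $g_\ell=g*\phi_\ell$.

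\begin{proposition}\label{prop:smooth}
Let $X$ and $Y$ be any random variables, and let $p\ge0$. Some $Z$ with $\EE[|Z|^p]<\infty$ ranks $X$ above $Y$ if and only if, for some (equivalently, every sufficiently large) $\ell$, we have $g_\ell\not\equiv0$ and $g_\ell^-\le g_\ell^+*\eta$ for a measure $\eta$ with mass less than one and finite $p$th moment.
\end{proposition}

\paragraph{Second-Order Dominance} Let $X$ and $Y$ have equal finite expectations and different distributions, so that $c=\int g^+=\int g^-$ is positive and finite. Let $X'$ and $Y'$ have densities $g^-/c$ and $g^+/c$. For independent $Z$, Fubini's Theorem gives
\[
\int_{-\infty}^x(F_{Y+Z}-F_{X+Z})=c\,\big(F_{Y'+Z}(x)-F_{X'+Z}(x)\big).
\]
If second-order dominance is defined by the nonnegativity of the left-hand side, then Theorem~\ref{thm:main} applied to $X'$ and $Y'$ determines when noise can make it hold strictly. This removes the assumption of finite variance from Theorem~2 of \citet{PST}.

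\paragraph{Conclusion} Theorem~\ref{thm:main} decides for every pair of gambles whether background risk can induce first-order dominance. Two questions about the size of that risk are not settled here. Weights grow at most exponentially, so our results do not address bounded noise. And for weights other than powers, we do not have a characterization when the gambles lie outside $\cP_\omega$.

\newpage
\appendix

\section{Proof of Theorem~\ref{thm:weights}}
\label{app:weights}

We begin with Theorem~\ref{thm:weights}, since it is used in the proof of Theorem~\ref{thm:main}. The function $g$ is right-continuous, bounded by $1$ in absolute value, and vanishes at $\pm\infty$. An independent $Z$ with distribution $\nu$ ranks $X$ above $Y$ if and only if $g*\nu\ge0$ and $g*\nu\not\equiv0$. Since $g*\nu$ is right-continuous, it is then positive on an interval.

For a measure $\eta$ we write $\norm\eta$ for its mass, $\norm\eta_\omega=\int\omega\dd\eta$, and $\hat\eta(t)=\int\ee^{tx}\dd\eta(x)$. We identify a function $s$ with the signed measure $s(x)\dd x$, and set $\norm s_\omega=\int\omega|s|$. The norm $\norm{\cdot}_\omega$ is submultiplicative under convolution. If $\norm s_\omega<\infty$, then $\hat s$ is continuous on $I_\omega$ and bounded there by $\norm s_\omega$.

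Let $\eta^{(k)}$ be the $k$th convolution power of $\eta$, with $\eta^{(0)}=\delta$. If $\norm\eta<1$, then $\tau_\eta=\sum_{k\ge0}\eta^{(k)}$ is a finite measure and
\begin{equation}\label{eq:geom}
\tau_\eta-\eta*\tau_\eta=\delta.
\end{equation}
If moreover $\norm\eta_\omega<1$, then $\norm{\tau_\eta}_\omega<\infty$ and $\hat\tau_\eta(t)\le1/(1-\norm\eta_\omega)$ for $t\in I_\omega$.

By definition $I_\omega=[a,b]$, where
\[
b=\inf_{x>0}\frac{\log\omega(x)}{x},\qquad a=-\inf_{x>0}\frac{\log\omega(-x)}{x}.
\]
Given $\varepsilon>0$, choose $x_0>0$ with $\omega(x_0)\le\ee^{(b+\varepsilon/2)x_0}$. Submultiplicativity gives $\omega(x)\le C\ee^{(b+\varepsilon/2)x}$ for all $x\ge0$ and some constant $C$. Arguing in the same way for $x\le0$, we obtain
\begin{equation}\label{eq:growth}
\int_{-\infty}^0\omega(x)\ee^{-(a-\varepsilon)x}\dd x+\int_0^\infty\omega(x)\ee^{-(b+\varepsilon)x}\dd x<\infty.
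\end{equation}

The first lemma is a weighted version of the lemma of \citet{RS} used by \citet{PST}. Results of this kind under other assumptions appear in \citet{DE} and \citet{KV}. The density in the proof combines the Gaussian noise of \citet{MPSTb} with the Laplace noise of \citet{FMT}.

\begin{lemma}\label{lem:positive}
Let $s$ be a function with $\norm s_\omega<\infty$ and $\hat s>0$ on $I_\omega$. Then there is a measure $\nu$ with a bounded density such that $\norm\nu_\omega<\infty$ and $s*\nu>0$ everywhere.
\end{lemma}

\begin{proof}
Choose $c>0$ with $\hat s\ge4c$ on $[a,b]$. Let $s_1=s\one_{[-T,T]}$ and $s_2=|s-s_1|$, with $T$ so large that $\norm{s_2}_\omega<c$. Then $\hat s_1>3c$ on $[a,b]$. As $\hat s_1$ is continuous on $\RR$, there is an $\varepsilon>0$ such that $\hat s_1\ge2c$ on $I'=[a-\varepsilon,b+\varepsilon]$.

For $\theta>0$, let $\psi$ be the convex function with $\psi(0)=0$ whose derivative at $x$ is the point of $I'$ nearest to $\theta x$. Put $f=\ee^{-\psi}$. Then $0<f\le1$, and $\norm f_\omega<\infty$ by \eqref{eq:growth}. Fix $x$ and let $t=\psi'(x)\in I'$. Since $\psi'$ is nondecreasing and $\theta$-Lipschitz,
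\[
0\le\psi(x-y)-\psi(x)+ty\le\theta y^2/2\qquad\text{for all }y.
\]
It follows that
\[
\left|\frac{(s_1*f)(x)}{f(x)}-\hat s_1(t)\right|\le\frac{\theta T^2}{2}\max_{t'\in I'}\int|s_1(y)|\,\ee^{t'y}\dd y.
\]
Choose $\theta$ so that the right-hand side is at most $c$. Then $s_1*f\ge cf$, and hence $s*f\ge c(f-f*\eta)$, where $\eta=s_2/c$ has $\norm\eta_\omega<1$. By \eqref{eq:geom}, the measure $\nu=f*\tau_\eta$ satisfies $s*\nu\ge cf>0$.
\end{proof}

The next lemma constructs the noise. It does not require $X$ and $Y$ to be in $\cP_\omega$.

\begin{lemma}\label{lem:construct}
Suppose that $g^-\le g^+*\eta+r$, where $\eta$ is a measure with $\norm\eta_\omega<1$ and $r$ is a bounded nonnegative function with $\norm r_\omega<\infty$. Suppose also that
\[
\hat r(t)<(1-\norm\eta_\omega)\,\widehat{g^+}(t)\qquad\text{for all }t\in I_\omega,
\]
where the right-hand side may be infinite. Then some $Z\in\cP_\omega$ ranks $X$ above $Y$.
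\end{lemma}

\begin{proof}
Let $\tau=\tau_\eta$. By \eqref{eq:geom},
\[
g*\tau\ge g^+*\tau-g^+*\eta*\tau-r*\tau=g^+-r*\tau.
\]
For $T>0$ put $s_T=g^+\one_{[-T,T]}-r*\tau$, so that $\norm{s_T}_\omega<\infty$ and $g*\tau\ge s_T$. The sets $\{t\in I_\omega:\hat s_T(t)>0\}$ are relatively open and increase with $T$. They cover $I_\omega$, because $\hat r(t)\hat\tau(t)<\widehat{g^+}(t)$. By compactness, $\hat s_T>0$ on $I_\omega$ for some $T$. Lemma~\ref{lem:positive} gives a measure $\nu$ with $g*\tau*\nu\ge s_T*\nu>0$. Let the distribution of $Z$ be proportional to $\tau*\nu$.
\end{proof}

For $R>0$ define $r_R(x)=\PP[|X-x|\le R]+\PP[|Y-x|\le R]$. This function controls the effect of bounded translations:
\begin{equation}\label{eq:osc}
|g^\pm(x-z)-g^\pm(x)|\le r_R(x)\qquad\text{whenever }|z|\le R.
\end{equation}
If $\mu$ is the sum of the distributions of $X$ and $Y$, then $r_R=\one_{[-R,R]}*\mu$. In particular, $\norm{r_R}_\omega<\infty$ when $X,Y\in\cP_\omega$.

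\begin{lemma}\label{lem:cover}
Suppose that $g^+\not\equiv0$, and that $\nu$ and $\zeta$ are finite measures with
\[
g*\nu+|g|*\zeta\ge0\qquad\text{and}\qquad\norm\zeta<\norm\nu.
\]
Then the gains cover the losses. If in addition $\zeta=0$, $\norm\nu_\omega<\infty$ and $X,Y\in\cP_\omega$, then \eqref{eq:cover} holds with $\norm\eta_\omega<\infty$.
\end{lemma}

\begin{proof}
Choose $R$ with $c=\nu([-R,R])>\norm\zeta$. By \eqref{eq:osc} and the hypothesis,
\[
c\,(g^--r_R)\le g^-*\nu\le g^+*(\nu+\zeta)+g^-*\zeta.
\]
By right-continuity there is an $L$ with $c_0=\int_{-L}^Lg^+>0$. Then $g^+*\one_{[-L-R,L+R]}\ge c_0\one_{[-R,R]}$, and so $r_R\le g^+*\kappa$ for $\kappa=c_0^{-1}\one_{[-L-R,L+R]}*\mu$. Setting $\eta_0=\kappa+(\nu+\zeta)/c$, we obtain
\[
g^-\le g^+*\eta_0+g^-*(\zeta/c).
\]
Substitute this inequality into itself repeatedly. After $n$ steps the remainder $g^-*(\zeta/c)^{(n)}$ is at most $(\norm\zeta/c)^n$, which tends to $0$. Hence \eqref{eq:cover} holds with $\eta=\eta_0*\tau_{\zeta/c}$. Under the additional assumptions, $\eta=\kappa+\nu/c$ and $\norm\eta_\omega<\infty$.
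\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Write $G=\widehat{g^+}$ and $H=\widehat{g^-}$. For nonzero $t\in I_\omega$, Tonelli's Theorem shows that $G(t)$ and $H(t)$ are finite and that $G(t)-H(t)=(\EE[\ee^{tX}]-\EE[\ee^{tY}])/t$. This has the sign of $K_t(X)-K_t(Y)$. So (a) is equivalent to
\begin{equation}\label{eq:a}
G(t)=\infty\quad\text{or}\quad G(t)>H(t),\qquad\text{for each }t\in I_\omega.
\end{equation}

Suppose that $Z\in\cP_\omega$, with distribution $\nu$, ranks $X$ above $Y$. Then $g^+*\nu\ge g^-*\nu$, with strict inequality on an interval. If $t\in I_\omega$ and $G(t)<\infty$, integrating against $\ee^{tx}$ gives $G(t)\hat\nu(t)>H(t)\hat\nu(t)$. This proves \eqref{eq:a}. In particular $g^+\not\equiv0$, and (b) follows from Lemma~\ref{lem:cover} with $\zeta=0$.

Conversely, assume (a) and (b). Then $g^+\not\equiv0$, so $G>0$. Let $\eta_R$ be the restriction of $\eta$ to $\{|z|>R\}$, and note that $\norm{\eta_R}_\omega\to0$ as $R\to\infty$. If $g^-(x)>0$ then $g^+(x)=0$, so \eqref{eq:osc} gives $g^+(x-z)\le r_R(x)$ for $|z|\le R$. Therefore \eqref{eq:cover} implies
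\begin{equation}\label{eq:split}
g^-\le g^+*\eta_R+\rho_R,\qquad\text{where }\rho_R=\min\{g^-,\norm\eta\,r_R\}\text{ and }\norm{\rho_R}_\omega<\infty.
\end{equation}

We claim that $H\le\theta G$ on $I_\omega$ for some $\theta\in(0,1)$. Taking $R$ with $\norm{\eta_R}_\omega\le1/4$ in \eqref{eq:split} shows that $H\le G/4+C$ on $I_\omega$ for some constant $C$. So $H\le G/2$ outside the set $S=\{t\in I_\omega:G(t)\le4C\}$. Since $G$ is convex and lower semicontinuous, $S$ is empty or a compact interval. Both $G$ and $H$ are finite at its endpoints, and hence continuous on $S$ by dominated convergence. By \eqref{eq:a}, the maximum of $H/G$ on $S$ is less than one. This proves the claim.

Now choose $R$ with $\norm{\eta_R}_\omega<1-\theta$. If $t\in I_\omega$ and $G(t)<\infty$, then
\[
\hat\rho_R(t)\le H(t)\le\theta G(t)<(1-\norm{\eta_R}_\omega)\,G(t).
\]
If $G(t)=\infty$, the inequality between the outer terms holds because $\hat\rho_R(t)$ is finite. Lemma~\ref{lem:construct}, applied to \eqref{eq:split}, yields the required $Z$.

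Finally, suppose that (a) holds and $\int\omega g^-<\infty$. Then Lemma~\ref{lem:construct} applies with $\eta=0$ and $r=g^-$. So $Z$ exists, and (b) follows from the first part of the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The equivalence of (i) and (ii) is Theorem~\ref{thm:weights} with $\omega\equiv1$. To see that (i) implies (iii), let $Z$ have distribution $\nu$ and rank $X$ above $Y$, and let $u$ have bounded stakes. Fubini's Theorem gives
\[
\int\Delta_u(w)\dd\nu(w)=\int(g*\nu)(x)\,u'(x)\dd x>0,
\]
so $\Delta_u(w)>0$ for some $w$.

It remains to construct a utility function when (i) fails. If $\int|g|<\infty$, then $\int g\le0$ by Corollary~\ref{cor:mean}, and $u(x)=x$ violates (iii). Assume from now on that $\int|g|=\infty$. If $g^+\equiv0$, then $u=\arctan$ has all the required properties. So assume also that $g^+\not\equiv0$.

In this case the gains do not cover the losses. Indeed, if they did, then $\int g^-\le\norm\eta\int g^+$ would force $\int g^+=\infty$, and (ii) would hold.

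Let $C_0$ be the Banach space of continuous functions vanishing at $\pm\infty$, and let $V$ be the cone of nonnegative continuous functions with compact support. For a nonnegative function $v$ define, whenever the integrals make sense,
\[
Av(w)=\int g(x)\,v(x+w)\dd x,\qquad Bv(w)=\int|g(x)|\,v(x+w)\dd x.
\]
If $v$ is integrable, then $Av$ and $Bv$ belong to $C_0$.

\begin{lemma}\label{lem:step}
Suppose that $g^+\not\equiv0$ and that the gains do not cover the losses. If $c>0$ and $f\in C_0$ satisfies $f\le2c$, then there is a $v\in V$ with $f+Av\le c$ and $Bv\le2c$.
\end{lemma}

\begin{proof}
Suppose not. Then in $C_0\times C_0$ the convex set $\{(f+Av,Bv):v\in V\}$ is disjoint from the nonempty open convex set
\[
O=\{(h_1,h_2):\sup h_1<c,\ \sup h_2<2c\}.
\]
By the Hahn--Banach and Riesz theorems there are finite signed measures $\nu$ and $\zeta$, not both zero, such that
\[
\int h_1\dd\nu+\int h_2\dd\zeta\le\int f\dd\nu+\int v\cdot(g*\nu+|g|*\zeta)
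\]
for all $(h_1,h_2)\in O$ and $v\in V$.

The set $O$ is closed under subtracting nonnegative elements of $C_0$ from either coordinate, so $\nu$ and $\zeta$ are nonnegative. Since $V$ is a cone, the last integral is nonnegative for every $v\in V$. By right-continuity, $g*\nu+|g|*\zeta\ge0$ everywhere. Finally, taking $v=0$ and the supremum over $O$ gives
\[
c\norm\nu+2c\norm\zeta\le\int f\dd\nu\le2c\norm\nu.
\]
Hence $\norm\zeta\le\norm\nu/2$, and $\nu\ne0$. By Lemma~\ref{lem:cover} the gains cover the losses, a contradiction.
\end{proof}

Let $v_0$ be the standard Gaussian density and let $f_0=v_0+Av_0$. Then $f_0\in C_0$, $f_0\le2$ and $Bv_0\le1$. Applying Lemma~\ref{lem:step} inductively, we find $v_1,v_2,\ldots\in V$ such that
\[
f_n=f_{n-1}+Av_n\le2^{1-n}\qquad\text{and}\qquad Bv_n\le2^{2-n}.
\]
Let $v=\sum_{n\ge0}v_n$. Then $v>0$, and $Bv\le5$ by monotone convergence. By dominated convergence,
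\[
Av=\lim_nf_n-v_0\le-v_0<0.
\]
Since $|g|$ is bounded away from zero on some interval, the bound $Bv\le5$ implies that the integrals of $v$ over intervals of length one are uniformly bounded.

Let $\chi$ be a smooth probability density with compact support, and let $u$ be an antiderivative of $v*\chi$. Then $u'$ is smooth, positive and bounded. Moreover $Bu'=(Bv)*\chi\le5$, so $u$ has bounded stakes, and $\Delta_u=(Av)*\chi<0$ everywhere. This shows that (iii) fails, and proves the last statement of the theorem. \qed

\section{Proof of Theorem~\ref{thm:test}}

Let $\omega(x)=(1+|x|)^p$, so that $I_\omega=\{0\}$.

\paragraph{Sufficiency} The measure $\sigma$ is finite. Since $g^-$ vanishes at $\pm\infty$,
\begin{equation}\label{eq:envelope}
g^-(x)\le\sigma(\{y:|y|\ge|x|\}).
\end{equation}
If $\int g^+<\infty$, then $m$ is bounded, and \eqref{eq:envelope} gives
\[
\int\omega g^-\le\int2|y|(1+|y|)^p\dd\sigma(y)<\infty.
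\]
By the mean condition, Lemma~\ref{lem:construct} applies with $\eta=0$ and $r=g^-$.

If $\int g^+=\infty$, take $T\ge1$ with $m(T)\ge2$, so that $\int_{-y}^yg^+\ge m(y)/2$ for $y\ge T$. Let $\eta$ have density
\[
z\mapsto\int_{|y|\ge T}\frac{2}{m(|y|)}\,\one_{\{|z|\le2|y|\}}\dd\sigma(y).
\]
Then
\[
\norm\eta_\omega\le\int_{|y|\ge T}\frac{8|y|(1+2|y|)^p}{m(|y|)}\dd\sigma(y),
\]
which is less than one for $T$ large, because $J_p<\infty$. If $|y|\ge|x|$, the interval $[x-2|y|,x+2|y|]$ contains $[-|y|,|y|]$. So for $|x|\ge T$ we have
\[
(g^+*\eta)(x)\ge\sigma(\{y:|y|\ge|x|\})\ge g^-(x).
\]
Lemma~\ref{lem:construct} now applies with $r=g^-\one_{(-T,T)}$.

\paragraph{Necessity} Suppose that the tails are monotone, and that $Z$ ranks $X$ above $Y$, has distribution $\nu$, and satisfies $\EE[|Z|^p]<\infty$. The mean condition holds by Theorem~\ref{thm:main}. We show that the left tail makes a finite contribution to $J_p$. The right tail is treated by replacing $(X,Y,Z)$ with $(-Y,-X,-Z)$, which reflects $g$ up to its values at jumps.

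Because $g$ vanishes at $\pm\infty$, it has constant sign on each tail. If $g\ge0$ on $(-\infty,-T]$ there is nothing to prove. Otherwise $g^+$ vanishes on $(-\infty,-T]$, and $g^-$ is nondecreasing there, with $g^-(-x)=\sigma((-\infty,-x])$ for $x\ge T$. In addition, $g^+$ is nonincreasing on $[T,\infty)$. Define
\[
q(x)=\begin{cases}0&x<0,\\ 1&0\le x<2T,\\ g^+(x-T)&x\ge2T,\end{cases}
\qquad\qquad Q(x)=\int_0^xq.
\]
Then $g^+(x)\le q(x+T)$ for all $x$, and $Q\le(2T+1)m$ on $[0,\infty)$. On $[0,\infty)$ the function $q$ is nonincreasing, right-continuous, and tends to zero.

We claim that there is a locally finite measure $\lambda$ on $[0,\infty)$ and a constant $C$ such that, for all $y>0$,
\begin{equation}\label{eq:lambda}
(q*\lambda)(y)\le C(1+y)^p\qquad\text{and}\qquad\lambda([0,y])\ge\frac{y^{p+1}}{(p+1)Q(y)}.
\end{equation}

For $p=0$, let $S_n$ be the sum of $n$ independent positive variables, each of which exceeds $x\ge0$ with probability $q(x)$. Let $\lambda$ be the sum over $n\ge0$ of the distributions of $S_n$. Then
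\[
(q*\lambda)(y)=\sum_{n\ge0}\PP[S_n\le y<S_{n+1}]=1\qquad\text{for }y\ge0.
\]
Integrating over $[0,y]$ gives $y=\int_{[0,y]}Q(y-x)\dd\lambda(x)\le Q(y)\lambda([0,y])$.

For $p>0$, let $\lambda$ have density $x^p/Q(x)$. It is locally finite because $Q(x)=x$ near zero, and the second inequality in \eqref{eq:lambda} holds because $Q$ is nondecreasing. For $0<x\le y/2$ we have $q(y-x)\le q(x)\le Q(x)/x$. Hence
\[
(q*\lambda)(y)\le\int_0^{y/2}x^{p-1}\dd x+\frac{y^p}{Q(y/2)}\int_{y/2}^yq(y-x)\dd x\le\Big(\frac1p+1\Big)y^p.
\]
This proves the claim.

Choose $R$ with $\nu([-R,R])\ge1/2$, and put $x_0=T+2R$ and $W=R+T-Z$. If $x\ge x_0$ and $|z|\le R$, then $-x\le R-x-z\le-T$. Therefore
\[
\tfrac12\,g^-(-x)\le(g^-*\nu)(R-x)\le(g^+*\nu)(R-x)\le\EE[q(W-x)].
\]
Integrating with respect to $\lambda$ over $[x_0,\infty)$ and using Tonelli's Theorem, we get
\[
\int_{(-\infty,-x_0]}\lambda([x_0,|y|])\dd\sigma(y)=\int_{[x_0,\infty)}g^-(-x)\dd\lambda(x)\le2\,\EE[(q*\lambda)(W)].
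\]
The right-hand side is finite by \eqref{eq:lambda}, since $\EE[|W|^p]<\infty$ and $q*\lambda$ is bounded on $(-\infty,0]$. As $\sigma$ is finite and $\lambda([0,x_0))<\infty$, the left-hand side remains finite when $[x_0,|y|]$ is replaced by $[0,|y|]$. The second inequality in \eqref{eq:lambda} and the bound $Q\le(2T+1)m$ now show that $|y|^{p+1}/m(|y|)$ is $\sigma$-integrable on $(-\infty,-x_0]$. \qed

\section{Proofs for Section~\ref{sec:discussion}}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
For $j\ge1$ let $N_j=4^j$ and $h_j=4^{-j^2}$. Then $\sum_jh_jN_j<\infty$ and $h_{j+1}N_j\le h_j$. Choose widths $w_j$ inductively so that
\[
h_jw_j\ge1+\sum_{i<j}h_iN_iw_i.
\]
Let $A_j$ be a union of $N_j$ intervals of length $w_j$, closed on the left and open on the right, separated by gaps of length $w_j$. Let $B_j=A_j+z_j$ be a translate of $A_j$. Let $B_j'$ be a union of $N_j$ such intervals separated by gaps of length $2N_jw_j$. Taking rapidly increasing powers of two $1=x_0<x_1<\cdots$, we may place the closure of $A_j$ in $(2x_{j-1},x_j)$, and the closures of $B_j$ and $B_j'$ in $(-2x_j,-x_j)$. Define
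\[
g=c\sum_jh_j\big(\one_{A_j}-2^{-j}\one_{B_j}\big),\qquad
\tilde g=c\sum_jh_j\big(\one_{A_j}-2^{-j}\one_{B_j'}\big).
\]
Both functions are right-continuous, vanish at $\pm\infty$, and have total variation at most $2$ when $c>0$ is small. So each is a difference of two cdfs. Their gains are equal and have infinite integral, and their losses are related as in the statement.

For $g$, condition \eqref{eq:cover} holds when $\eta$ has an atom of mass $2^{-j}$ at each $z_j$. By Theorem~\ref{thm:main}, the noise exists.

For $\tilde g$, consider the integral of the gains over any translate of $B_j'$. The sets $A_i$ with $i<j$ contribute at most $ch_jw_j$, by the choice of $w_j$. The set $A_j$ meets at most one interval of the translate, and so contributes at most $ch_jw_j$. The sets $A_i$ with $i>j$ contribute at most $ch_{j+1}N_jw_j\le ch_jw_j$. If \eqref{eq:cover} held, integrating it over $B_j'$ would give $2^{-j}N_j\le3\norm\eta$ for every $j$, which is impossible. So the noise does not exist.

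By Theorem~\ref{thm:test}, the second pair has $J_0=\infty$. Since $m$ is constant on each $[x_j,2x_j]$, the values of $J_0$ for the two pairs differ by a factor of at most two. Hence the first pair has $J_0=\infty$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
We first note that if $\norm\eta<1$ and $\eta$ has a finite $p$th moment, then so does $\tau_\eta$. This is because the $p$th absolute moment of $\eta^{(k)}$ is at most $k^{p+1}\norm\eta^{k-1}$ times that of $\eta$.

Suppose the condition holds for some $\ell$. Then $g_\ell^+\not\equiv0$, and \eqref{eq:geom} gives $g*\phi_\ell*\tau_\eta\ge g_\ell^+$. So $Z$ can be given a distribution proportional to $\phi_\ell*\tau_\eta$.

Conversely, let $Z$ have distribution $\nu$ and a finite $p$th moment, and rank $X$ above $Y$. Then $g_\ell*\nu=(g*\nu)*\phi_\ell$ is nonnegative and not identically zero, so $g_\ell\not\equiv0$ for every $\ell$. Take a real Schwartz function $\psi$ whose Fourier transform equals one on the support of that of $\phi$, and let $\psi_\ell(x)=\psi(x/\ell)/\ell$. Then $g_\ell*\psi_\ell=g_\ell$. The function $\kappa=\psi_\ell-\psi_\ell*\nu$ has a finite $p$th absolute moment, and
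\[
\int|\kappa|\le\iint|\psi(x)-\psi(x-z/\ell)|\dd x\dd\nu(z)\longrightarrow0\qquad\text{as }\ell\to\infty.
\]
Since $g_\ell=g_\ell*\nu+g_\ell*\kappa\ge-|g_\ell|*|\kappa|$, we have
\[
g_\ell^-\le g_\ell^+*|\kappa|+g_\ell^-*|\kappa|.
\]
For $\ell$ so large that $\int|\kappa|<1/2$, iterating as in Lemma~\ref{lem:cover} gives $g_\ell^-\le g_\ell^+*\eta$ with $\eta=|\kappa|*\tau_{|\kappa|}$. This measure has mass less than one and a finite $p$th moment.
\end{proof}

\end{document}
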